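\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{framed}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\introsub}{\par\medskip\refstepcounter{subsection}%
  \noindent\textbf{\thesubsection}\quad}

\begin{document}

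\title{A short proof of Benoist's limit cone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Zariski-dense subsemigroup of a connected semisimple linear real Lie group. Benoist showed that the Jordan and Cartan projections of $\Gamma$ define the same cone, that this cone is convex with nonempty interior, and that all such cones come from discrete semigroups (from discrete groups, if they are stable under the opposition involution). We give a short self-contained proof. The first two properties follow from one inequality on traces, and the interior comes from the powers of a single loxodromic element.

We also obtain the density of the group generated by the Jordan projections, and the non-Archimedean form of the theorem.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the theorem of Benoist \cite{Be1} that describes the directions in which a Zariski-dense semigroup goes to infinity. The proof relies only on linear algebra and on the basic structure of semisimple groups.

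\introsub
Let $G$ be a connected semisimple linear real Lie group, $\fa$ a Cartan subspace of its Lie algebra, $\fa^+$ a closed Weyl chamber and $K$ a maximal compact subgroup such that $G=K\exp(\fa^+)K$. The Cartan projection $\mu:G\to\fa^+$ is defined by $g\in K\exp(\mu(g))K$. The Jordan projection $\lambda:G\to\fa^+$ is defined by requiring $\exp\lambda(g)$ to be conjugate to the hyperbolic component of $g$. (These are the maps $\log\mu$ and $\log\lambda$ of \cite{Be1}.) The opposition involution $\imath$ sends $H\in\fa^+$ to the conjugate of $-H$ that lies in $\fa^+$.

The \emph{limit cone} $\ell_\Gamma$ of a subsemigroup $\Gamma$ of $G$ is the closure of $\R_+\lambda(\Gamma)$. The \emph{asymptotic cone} of a subset $P$ of $\fa$ is the closed cone of all limits $\lim t_np_n$ with $p_n\in P$, $t_n>0$ and $t_n\to0$.

\introsub\label{s:thm}
Here is the statement to be proved.

\begin{theorem*}[Benoist, {\cite[1.2]{Be1}}]
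Let $G$ be a connected semisimple linear real Lie group.
\begin{itemize}
\item[a)] For every Zariski-dense subsemigroup $\Gamma$ of $G$:
\begin{itemize}
\item[$\alpha$)] $\ell_\Gamma$ is the asymptotic cone of $\mu(\Gamma)$;
\item[$\beta$)] $\ell_\Gamma$ is convex and its interior is nonempty.
\end{itemize}
\item[b)] If $G$ is not compact and $\Omega\subset\fa^+$ is a closed convex cone with nonempty interior, then:
\begin{itemize}
\item[$\alpha$)] $\Omega$ is the limit cone of a discrete Zariski-dense subsemigroup of $G$;
\item[$\beta$)] if $\imath(\Omega)=\Omega$, it is the limit cone of a discrete Zariski-dense subgroup of $G$.
\end{itemize}
\end{itemize}
\end{theorem*}

Our argument also shows that $\lambda(\Gamma)$ generates a dense subgroup of $\fa$, which is the non-arithmeticity theorem of \cite{Be2}.

\begin{example*}
For $G=\SL(d,\R)$, the coordinates of $\mu(g)$ and $\lambda(g)$ are the logarithms of the singular values and of the moduli of the eigenvalues of $g$. In this case we find the interior of $\ell_\Gamma$ as follows. After a conjugation, $\Gamma$ contains a diagonal matrix $g$ whose entries have strictly decreasing moduli. A linear form that vanishes on $\lambda(\Gamma)$ then gives a relation $\sum\beta_i\log|\Delta_i|=0$ between the leading principal minors $\Delta_i$ of the elements of $\Gamma$. This relation is not algebraic. But if we write it for $\gamma g^n\gamma$ and let $n\to\infty$, its first correction term is a \emph{rational} identity in $\gamma$. That identity must hold on all of $G$, and it fails on a $2\times2$ block.
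\end{example*}

\introsub
In \cite{Be1}, the asymptotic cone is computed with the theorem of Abels, Margulis and Soifer \cite{AMS} on uniformly proximal elements; this is also the route taken in \cite{BS} and \cite{KP}. Convexity is proved with Schottky subsemigroups of $\Gamma$, and the interior with open semigroups and Hardy fields.

Other proofs of the last point go through non-arithmeticity. Those of Quint \cite{Qu2} and of Benoist and Quint \cite[Ch.~7]{BQ}, extended in \cite{GQX}, select pairs of loxodromic elements of $\Gamma$ in general position and estimate the defect of additivity of $\lambda$, or cross-ratios, along words in these pairs. The recent proof of Oh and Sarkar \cite{OS}, written for groups, uses the coding of a Zariski-dense Schottky subgroup, Liv\v{s}ic's theorem, and the fact that the limit set is not locally contained in a submanifold of smaller dimension.

Our proof of a) needs no Schottky subsemigroup, no quantitative proximality, no limit set and no Zariski-density of the loxodromic elements. For a.$\alpha$) and for convexity it needs no proximal element of $\Gamma$ at all. For the interior it needs one loxodromic element, and any one will do.

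\introsub\label{s:thmk}
Benoist's theorem has a non-Archimedean form, which the same method proves. The notation is explained in \ref{s:localnot}.

\begin{theorem*}[Benoist, {\cite[1.4]{Be1}}]
Let $G$ be the group of $k$-points of a connected reductive group over a non-Archimedean local field $k$.
\begin{itemize}
\item[a)] The limit cone of a Zariski-dense subsemigroup $\Gamma$ of $G$ is convex, and is the asymptotic cone of $\mu(\Gamma)$.
\item[b)] Let $\Omega\subset\fa^+$ be a non-central closed convex cone with rational support. Then:
\begin{itemize}
\item[$\alpha$)] $\Omega$ is the limit cone of a discrete Zariski-dense subsemigroup of $G$;
\item[$\beta$)] if $\Omega$ has nonempty interior and $\imath(\Omega)=\Omega$, it is the limit cone of a discrete Zariski-dense subgroup of $G$.
\end{itemize}
\end{itemize}
\end{theorem*}

\introsub
Several ideas below are borrowed. The representations of \ref{s:rep} are those of Tits \cite{Ti1}. Proposition~\ref{s:trace} combines a compactness argument, as in \cite{AMS} and in the generic product of Quint \cite{Qu1}, with Burnside's classical use of the trace form (see \cite{St}). The construction in Section~\ref{s:ex} follows the plan of \cite[5.1]{Be1} and the ping-pong of \cite{Ti2}; we shorten it by estimating norms only. Lemma~\ref{s:lox} is the known theorem on loxodromic elements \cite{GM,BL,Pr}, and we reproduce its known proof by minimal rank (see \cite{BQ}) to keep the paper self-contained. The closest ancestors of Proposition~\ref{s:key} are \cite{Qu2} and \cite[Ch.~7]{BQ}, from which comes the idea of looking at an exponentially small correction term. The simplification is to treat this term as a rational function of a free variable, so that it can be evaluated at a convenient point \emph{outside} $\Gamma$. That evaluation plays the role of the bracket computation in \cite{OS}.

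Section~\ref{s:prel} sets up the notation. Section~\ref{s:cone} deals with the asymptotic cone and convexity, Section~\ref{s:ex} with prescribed cones, and Section~\ref{s:int} with the interior. These three sections are independent, except that convexity is used in the last lines of Section~\ref{s:int}. Section~\ref{s:local} proves Theorem~\ref{s:thmk}.

\section{Preliminaries}\label{s:prel}

This section collects standard material (see \cite{He,BQ}). When $G$ is compact we have $\fa=0$ and nothing to prove, so we assume that $r:=\dim\fa\geq1$.

\subsection{Zariski density}\label{s:zar}

A \emph{polynomial} on $G$ is the restriction of a polynomial in the matrix entries. A subset is Zariski-dense if no nonzero polynomial on $G$ vanishes on it. As $G$ is connected and polynomials are analytic, nonempty open sets are Zariski-dense and a product of nonzero polynomials is nonzero. The same holds on $G\times G$. If $\Gamma$ is Zariski-dense in $G$, then $\Gamma\times\Gamma$ is Zariski-dense in $G\times G$.

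\subsection{Roots and loxodromic elements}

Let $\fg$ be the Lie algebra of $G$ and $\theta$ the Cartan involution attached to $K$. Let $\fg_\alpha$ be the root spaces of $\fa$, $\fn$ the sum of the positive ones, $\alpha_1,\dots,\alpha_r$ the simple roots and $\fa^{++}$ the interior of $\fa^+$. The group $K$ is connected, and contains an element $w$ such that $\exp(-H)=w\exp(\imath H)w^{-1}$ for all $H\in\fa^+$.

In a representation of $G$, the moduli of the eigenvalues of $g$ are the numbers $e^{\chi(\lambda(g))}$, where $\chi$ runs over the weights of $\fa$ with multiplicity. We say that $g$ is \emph{loxodromic} if $\lambda(g)\in\fa^{++}$. It is then conjugate to $m\exp\lambda(g)$ for some $m\in K$ that centralizes $\fa$.

We write $\lambda_1(x)$ for the spectral radius of an endomorphism $x$. We say that $x$ is \emph{proximal} if $\lambda_1(x)>0$ and only one eigenvalue, counted with multiplicity, has modulus $\lambda_1(x)$. This is an open condition.

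\subsection{Representations}\label{s:rep}

We use the same letter for a representation and for its derivative.

\begin{lemma*}
For $i=0,\dots,r$ there are a polynomial representation $\rho_i$ of $G$ on a Euclidean space $V_i$, a unit vector $e_i\in V_i$ and a form $\chi_i\in\fa^*$ such that:
\begin{itemize}
\item[i)] $\tp{\rho_i(X)}=-\rho_i(\theta X)$ for $X\in\fg$, and $\rho_i(G)e_i$ spans $V_i$.
\item[ii)] $\rho_i(\fn)e_i=0$, and $\R e_i$ is the weight space of $\chi_i$. Any other weight is $\chi_i$ minus a sum of simple roots, and for $i\geq1$ this sum contains $\alpha_i$.
\item[iii)] Let $Y\in\fg_{-\alpha_j}$ be nonzero. Then $\rho_0(Y)e_0\neq0$, and for $i\geq1$ we have $\rho_i(Y)e_i\neq0$ if and only if $i=j$.
\item[iv)] The forms $\chi_1,\dots,\chi_r$ are a basis of $\fa^*$ and are positive on $\fa^{++}$.
\end{itemize}
\end{lemma*}

\begin{proof}
Endow $\fg$ with the scalar product $-B(X,\theta X')$, where $B$ is the Killing form. For $i\geq1$, let $\fu_i$ be the sum of the $\fg_\alpha$ over the positive roots $\alpha$ that involve $\alpha_i$, and let $d_i=\dim\fu_i$. Let $e_i$ be a unit vector of the line $\Lambda^{d_i}\fu_i$, and let $V_i\subset\Lambda^{d_i}\fg$ be the span of its orbit. Then i) holds, and the weight $\chi_i$ of $e_i$ is a nonempty sum of positive roots.

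The space $\fu_i$ is normalized by the centralizer of $\fa$, by $\fn$, and by the negative root spaces whose root does not involve $\alpha_i$. The last two act nilpotently, so they kill $e_i$. By the Poincar\'e--Birkhoff--Witt theorem, $V_i$ is obtained from $e_i$ by applying negative root vectors. This gives ii).

For $Y$ as in iii), properties i) and ii) give $\|\rho_i(Y)e_i\|^2=\chi_i([Y,\theta Y])$, and $[Y,\theta Y]$ is a nonzero multiple of the coroot of $\alpha_j$. So $\chi_i$ vanishes on this coroot for $j\neq i$. Since $\chi_i\neq0$, it does not vanish on it for $j=i$. This gives iii) for $i\geq1$, and iv).

Finally, let $V_0$ be the span of the orbit of $e_0:=e_1\otimes\dots\otimes e_r$ in $V_1\otimes\dots\otimes V_r$, and $\chi_0:=\chi_1+\dots+\chi_r$. The properties of $\rho_0$ follow from those of the factors.
\end{proof}

\subsection{Norms and matrix coefficients}

By i), $\rho_i(K)$ is orthogonal, $\rho_i(\exp\fa)$ is symmetric and $\rho_i(G)$ is stable under transposition. With ii), this gives
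\begin{equation}\label{e:norm}
\chi_i(\mu(g))=\log\|\rho_i(g)\|,\qquad \chi_i(\lambda(g))=\log\lambda_1(\rho_i(g)).
\end{equation}
Hence $\lambda(g^n)=n\lambda(g)$ and, by the spectral radius formula,
\begin{equation}\label{e:gelfand}
\lambda(g)=\lim_{n\to\infty}\tfrac1n\,\mu(g^n).
\end{equation}
We give $\fa$ the norm $|H|:=\max_{1\leq i\leq r}|\chi_i(H)|$.

Let $\pi_i$ be the orthogonal projector onto $\R e_i$, and let $\Delta_i(g):=\langle\rho_i(g)e_i,e_i\rangle$. For $H\in\fa^{++}$ and $t\to+\infty$, the operator $e^{-t\chi_i(H)}\rho_i(\exp tH)$ tends to $\pi_i$. For $i\geq1$, let $q_i$ be the orthogonal projector onto the weight space of $\chi_i-\alpha_i$. Then ii) gives, more precisely,
\begin{equation}\label{e:exp}
e^{-t\chi_i(H)}\rho_i(\exp tH)=\pi_i+e^{-t\alpha_i(H)}\bigl(q_i+o(1)\bigr).
\end{equation}
In particular the closure of $\R\rho_i(G)$ contains all the rank one operators $\rho_i(g)\pi_i\rho_i(h)$, for $0\leq i\leq r$. These span $\End V_i$ by i). Therefore
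\begin{equation}\label{e:span}
\rho_i(G)\ \text{spans}\ \End V_i.
\end{equation}

\begin{framed}
\noindent In Sections \ref{s:cone} and \ref{s:int}, $\Gamma$ is a Zariski-dense subsemigroup of $G$. Unless stated otherwise, the index $i$ runs from $1$ to $r$.
\end{framed}

\section{The limit cone}\label{s:cone}

In this section we prove point a) of Theorem~\ref{s:thm}, apart from the assertion on the interior.

\subsection{An inequality on traces}\label{s:trace}

\begin{proposition*}
There are a finite set $F\subset\Gamma$ and a constant $C$ such that, for all $g,h\in G$, some $f,f'\in F$ satisfy
\[|\lambda(gfhf')-\mu(g)-\mu(h)|\leq C.\]
\end{proposition*}

\begin{proof}
Let $X$ be the compact set of families $(x_i,y_i)_i$ with $x_i,y_i\in\End V_i$ of norm one. Fix a point of $X$. The bilinear form $(u,v)\mapsto\tr(x_iuy_iv)$ on $\End V_i$ is nonzero. So by \eqref{e:span} each of the polynomials
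\[T_i(f,f'):=\tr\bigl(x_i\,\rho_i(f)\,y_i\,\rho_i(f')\bigr)\]
is nonzero on $G\times G$. Their product is then nonzero at some $(f,f')\in\Gamma\times\Gamma$, and the same pair works for all nearby points of $X$. By compactness, there are a finite set $F\subset\Gamma$ and $c>0$ such that, for every point of $X$, some $f,f'\in F$ satisfy $|T_i(f,f')|\geq c$ for all $i$.

Take $x_i=\rho_i(g)/\|\rho_i(g)\|$ and $y_i=\rho_i(h)/\|\rho_i(h)\|$. Since $|\tr x|/\dim V_i\leq\lambda_1(x)\leq\|x\|$ for $x\in\End V_i$, we get
\[\frac{c}{\dim V_i}\;\leq\;\frac{\lambda_1(\rho_i(gfhf'))}{\|\rho_i(g)\|\,\|\rho_i(h)\|}\;\leq\;\max_{f''\in F}\|\rho_i(f'')\|^2 .\]
It remains to take logarithms and apply \eqref{e:norm}.
\end{proof}

\subsection{The asymptotic cone and convexity}\label{s:convex}

\begin{corollary*}
The cone $\ell_\Gamma$ is the asymptotic cone of $\mu(\Gamma)$, and it is convex.
\end{corollary*}

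\begin{proof}
By \eqref{e:gelfand}, the asymptotic cone contains $\lambda(\Gamma)$, hence $\ell_\Gamma$. Proposition~\ref{s:trace} with $h=1$ shows that $\mu(\Gamma)$ stays within distance $C$ of $\lambda(\Gamma)$, which gives the other inclusion.

Let $g,h\in\Gamma$. The proposition applied to $g^n,h^n$ provides $f_n,f_n'\in F$ such that
\[\lambda(g)+\lambda(h)=\lim_{n\to\infty}\tfrac1n\,\lambda(g^nf_nh^nf_n')\in\ell_\Gamma.\]
Replacing $g$ and $h$ by powers, we see that $s\lambda(g)+t\lambda(h)\in\ell_\Gamma$ for all positive rationals $s,t$. As $\ell_\Gamma$ is closed, it is stable under addition.
\end{proof}

\section{Prescribed limit cones}\label{s:ex}

In this section we prove point b) of Theorem~\ref{s:thm}. One sequence of generators serves for both the group and the semigroup. We call the nonzero integers \emph{letters}. A word $(a_1,\dots,a_m)$, with $m\geq1$, is \emph{reduced} if $a_{s+1}\neq-a_s$ for all $s$.

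\subsection{Products of operators close to rank one}\label{s:pp}

\begin{lemma*}
Let $V$ be a normed space. For each letter $a$, let $\xi_a\in V$ and $\eta_a\in V^*$ have norm one, and let $\eps_a\in(0,1]$ and $x_a\in\End V$. Assume that
\[|\eta_a(\xi_b)|\geq\max(\eps_a,\eps_b)\ \text{ for } b\neq-a,\qquad\|x_a-\xi_a\otimes\eta_a\|\leq\eps_a^2/8 .\]
Then, for every reduced word,
\[\prod_s\frac{\eps_{a_s}}4\;\leq\;\|x_{a_m}\cdots x_{a_1}\|\;\leq\;\prod_s\frac4{\eps_{a_s}}.\]
\end{lemma*}

\begin{proof}
The upper bound holds because $\|x_a\|\leq2$. Let $B_a$ be the closed ball with center $\xi_a$ and radius $\eps_a/2$. Its vectors have norm between $1/2$ and $2$. If $v\in B_b$ and $b\neq-a$, then $|\eta_a(v)|\geq\eps_a/2$, and
\[\|x_av-\eta_a(v)\xi_a\|\leq\eps_a^2/4\leq|\eta_a(v)|\,\eps_a/2.\]
Thus $x_av\in tB_a$ for a scalar $t$ with $|t|\geq\eps_a/2$. By induction, $x_{a_m}\cdots x_{a_1}\xi_{a_1}$ has norm at least $\frac12\prod_s(\eps_{a_s}/2)$.
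\end{proof}

\subsection{Zariski-dense sequences}\label{s:seq}

\begin{lemma*}
Given nonempty open subsets $O_1,O_2,\dots$ of $G$, one can choose $\gamma_j\in O_j$ so that the set $\{\gamma_j\mid j\geq1\}$ is Zariski-dense.
\end{lemma*}

\begin{proof}
Let $P_1,P_2,\dots$ be a basis of the polynomials on $G$. We choose the $\gamma_j$ successively so that $D_j:=\det(P_l(\gamma_m))_{l,m\leq j}$ is nonzero, with $D_0=1$. This is possible: as a function of $\gamma_j$, $D_j$ is a combination of $P_1,\dots,P_j$ in which $P_j$ has coefficient $D_{j-1}\neq0$, so it does not vanish identically on $O_j$. No nonzero combination of $P_1,\dots,P_j$ can then vanish at all of $\gamma_1,\dots,\gamma_j$.
\end{proof}

\subsection{The construction}\label{s:constr}

\begin{proof}[Proof of Theorem \ref{s:thm}.b]
We first choose the axes of the generators. Let $O$ be the set of $\kappa\in K$ at which none of the functions
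\[\kappa\mapsto\Delta_i(\sigma^{-1}\kappa^{\pm1}\sigma'),\qquad\sigma,\sigma'\in\{1,w\},\]
vanishes. Each of them is analytic and takes the value $1$. So $O$ is open and dense in $K$, and $O=O^{-1}$. Choose successively $\kappa_j\in O\cap\bigcap_{l<j}\kappa_lO$, for $j\geq1$, in such a way that $\kappa_j\to1$. For fixed $j$, the set $\{\kappa_l^{-1}\kappa_j\mid l\neq j\}\cup\{\kappa_j\}$ is a compact subset of $O$. Let $\eps_j\in(0,1]$ be a lower bound on this set for the moduli of the above functions. Put $\kappa_{-j}:=\kappa_jw$ and $\eps_{-j}:=\eps_j$. Then
\begin{equation}\label{e:transv}
|\Delta_i(\kappa_a^{-1}\kappa_b)|\geq\max(\eps_a,\eps_b)\qquad\text{for } b\neq-a .
\end{equation}
Set $R_a:=\log(4/\eps_a)$.

Next we choose their lengths. Let $(Z_j)_{j\geq1}$ be a dense sequence in the interior of $\Omega$, which lies in $\fa^{++}$. Put $H_j:=t_jZ_j$ and $H_{-j}:=\imath H_j$, where $t_j\geq jR_j$ is so large that, for $a=\pm j$:
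\begin{itemize}
\item[(1)] $\|e^{-\chi_i(H_a)}\rho_i(\exp H_a)-\pi_i\|<\eps_a^2/8$ for all $i$;
\item[(2)] $\chi_1(H_a)\geq R_a+1$;
\item[(3)] $\Omega$ contains the closed ball $B(H_j,R_j)$ and, in case $\beta$), also $B(H_{-j},R_{-j})$.
\end{itemize}
Write $\gamma_{-j}$ for $\gamma_j^{-1}$, and consider the following open condition on an element $\gamma_j\in G$:
\[\bigl\|e^{-\chi_i(H_a)}\rho_i(\gamma_a)-\rho_i(\kappa_a)\pi_i\rho_i(\kappa_a)^{-1}\bigr\|<\eps_a^2/8\qquad\text{for all $i$ and for } a=\pm j.\]
By (1), it is satisfied by $\kappa_j\exp(H_j)\kappa_j^{-1}$, whose inverse is $\kappa_{-j}\exp(H_{-j})\kappa_{-j}^{-1}$. By Lemma~\ref{s:seq}, we can choose a Zariski-dense sequence $(\gamma_j)$ that satisfies these conditions. Let $\Gamma$ be the semigroup it generates in case $\alpha$), and the group it generates in case $\beta$).

Apply Lemma~\ref{s:pp} in each $V_i$, with
\[\xi_a=\rho_i(\kappa_a)e_i,\qquad\eta_a=\langle\rho_i(\kappa_a)^{-1}\,\cdot\,,e_i\rangle,\qquad x_a=e^{-\chi_i(H_a)}\rho_i(\gamma_a).\]
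Its first hypothesis is \eqref{e:transv}. By \eqref{e:norm}, every reduced word satisfies
\begin{equation}\label{e:word}
\Bigl|\mu(\gamma_{a_m}\cdots\gamma_{a_1})-\sum_sH_{a_s}\Bigr|\leq\sum_sR_{a_s}.
\end{equation}

By \eqref{e:word} and (2), we have $\chi_1(\mu(\gamma))\geq1$ for every $\gamma\neq1$ in the group generated by the $\gamma_j$. So this group is discrete, and so is $\Gamma$.

The sum of the balls $B(H_{a_s},R_{a_s})$ is the ball $B(\sum H_{a_s},\sum R_{a_s})$. Hence \eqref{e:word} and (3) give $\mu(\Gamma)\subset\Omega$, and then $\ell_\Gamma\subset\Omega$ by \eqref{e:gelfand}.

Finally, \eqref{e:word} applied to the powers of $\gamma_j$ gives $|\lambda(\gamma_j)-H_j|\leq R_j$. Thus $|\lambda(\gamma_j)/t_j-Z_j|\leq1/j$. Every point of $\Omega$ is the limit of a subsequence of $(Z_j)$, so $\Omega\subset\ell_\Gamma$.
\end{proof}

\section{The interior of the limit cone}\label{s:int}

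In this section we complete the proof of Theorem~\ref{s:thm}. We find one loxodromic element in $\Gamma$ (\ref{s:lox}) and use its powers to show that no nonzero linear form vanishes on $\lambda(\Gamma)$ (\ref{s:key}).

\subsection{One loxodromic element}\label{s:lox}

\begin{lemma*}[\cite{GM,BL,Pr}]
The semigroup $\Gamma$ contains a loxodromic element.
\end{lemma*}

\begin{proof}
We work in $\rho_0$ and omit the index $0$. Let $S$ be the closure of $\R\rho(\Gamma)$ in $\End V$; it is a semigroup. Let $p$ be a nonzero element of $S$ of minimal rank, and $W:=pV$. We claim that $\dim W=1$.

Let $T$ be the closure in $\End W$ of $\{ps|_W\mid s\in S\}$. It is a semigroup and is stable under scalars. For $t\in T$, the operator $tp$ lies in $S$ and has the same rank as $t$, so $t$ is zero or invertible. It follows that $T_1:=\{t\in T\mid|\det t|=1\}$ is bounded: otherwise the elements $t/\|t\|$ would accumulate at a nonzero singular element of $T$. A nonempty compact subsemigroup of $\GL(W)$ is a group, so $T_1$ preserves a scalar product on $W$. For this scalar product every $t\in T$ is a similarity, in the sense that $\tp{t}\,t$ is scalar.

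The condition ``$px|_W$ is a similarity'' is a system of homogeneous quadratic equations in $x\in\End V$. It holds on $\rho(\Gamma)$, hence on $\rho(G)$, hence on the closure of $\R\rho(G)$. In particular it holds for every $x=\rho(g)\pi\rho(h)$. As these operators span $\End V$, one of them has $px|_W\neq0$. This is a similarity of $W$ of rank one, which proves the claim.

By \eqref{e:span} and Zariski density, $\tr(\rho(\gamma)p)\neq0$ for some $\gamma\in\Gamma$. The rank one element $\rho(\gamma)p$ of $S$ is then proximal. By openness, $\rho(g)$ is proximal for some $g\in\Gamma$. By Lemma~\ref{s:rep}.iii, each $\chi_0-\alpha_j$ is a weight of $V$. Therefore $\alpha_j(\lambda(g))>0$ for all $j$.
\end{proof}

\subsection{Linear forms on the Jordan projections}\label{s:key}

It costs nothing to allow integer values rather than only the value $0$.

\begin{proposition*}
If $\varphi\in\fa^*$ satisfies $\varphi(\lambda(\Gamma))\subset\Z$, then $\varphi=0$.
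\end{proposition*}

\begin{proof}
Conjugating $\Gamma$ does not change $\lambda(\Gamma)$. So by Lemma~\ref{s:lox} we may assume that $\Gamma$ contains an element $g=m\exp H$, where $H=\lambda(g)\in\fa^{++}$ and $m\in K$ centralizes $\fa$. Throughout, $n$ tends to infinity along a sequence for which $m^n\to1$. Since $\rho_i(m)e_i=\pm e_i$, we eventually have $\rho_i(m^n)e_i=e_i$, and \eqref{e:exp} gives
\begin{equation}\label{e:gn}
e^{-n\chi_i(H)}\rho_i(g^n)=\pi_i+e^{-n\alpha_i(H)}\bigl(q_i+o(1)\bigr).
\end{equation}
Write $\varphi=\sum\beta_i\chi_i$ and suppose that $\varphi\neq0$. On the set $U\subset G$ where no $\Delta_i$ vanishes, define
\[\Phi(h):=\sum_i\beta_i\log|\Delta_i(h)|,\qquad c_i(h):=\frac{\langle\rho_i(h)\,q_i\,\rho_i(h)e_i,e_i\rangle}{\Delta_i(h)^2}.\]

\emph{Step 1: $\Phi$ takes integer values on $\Gamma\cap U$.} Let $\gamma\in\Gamma\cap U$. By \eqref{e:gn}, $e^{-n\chi_i(H)}\rho_i(g^n\gamma)$ tends to the rank one operator $\pi_i\rho_i(\gamma)$, whose spectral radius is $|\Delta_i(\gamma)|$. The spectral radius is continuous, so \eqref{e:norm} shows that $\Phi(\gamma)$ is the limit of the integers $\varphi(\lambda(g^n\gamma))-n\varphi(H)$.

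\emph{Step 2: a rational identity.} Let $\gamma\in\Gamma\cap U$. By \eqref{e:gn},
\[\Delta_i(\gamma g^n\gamma)=e^{n\chi_i(H)}\,\Delta_i(\gamma)^2\,\Bigl(1+e^{-n\alpha_i(H)}\bigl(c_i(\gamma)+o(1)\bigr)\Bigr).\]
So for large $n$ the element $\gamma g^n\gamma$ lies in $\Gamma\cap U$, and
\[\Phi(\gamma g^n\gamma)-2\Phi(\gamma)-n\varphi(H)=\sum_i\beta_i\,e^{-n\alpha_i(H)}\bigl(c_i(\gamma)+o(1)\bigr).\]
The left side is an integer by Step 1, and the right side tends to $0$. Hence both vanish for large $n$. Let $\tau:=\min\{\alpha_i(H)\mid\beta_i\neq0\}$, and let $I$ be the set of indices $i$ with $\beta_i\neq0$ and $\alpha_i(H)=\tau$. Multiplying by $e^{n\tau}$ and passing to the limit, we obtain
\begin{equation}\label{e:rat}
\sum_{i\in I}\beta_i\,c_i(\gamma)=0.
\end{equation}
After multiplication by $\prod_i\Delta_i(\gamma)^3$, this is a polynomial identity valid on all of $\Gamma$, hence on $G$. So \eqref{e:rat} holds at every point of $U$.

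\emph{Step 3: evaluation at one point.} Pick $j\in I$ and a nonzero $Y\in\fg_{-\alpha_j}$, and put $h:=\exp(Y)\exp(-\theta Y)$. With $u_i:=\exp\rho_i(Y)$, we have $\rho_i(h)=u_i\,\tp{u_i}$, and $\tp{u_i}e_i=e_i$ because $\theta Y\in\fn$. Therefore
\[\Delta_i(h)=1\qquad\text{and}\qquad c_i(h)=\|q_iu_ie_i\|^2.\]
By Lemma~\ref{s:rep}.iii, for $i\neq j$ we have $u_ie_i=e_i$, so $c_i(h)=0$. For $i=j$ we have $q_ju_je_j=\rho_j(Y)e_j\neq0$. So \eqref{e:rat} at $h$ gives $\beta_j=0$, which contradicts $j\in I$.
\end{proof}

\subsection{End of the proof}

\begin{corollary*}
The cone $\ell_\Gamma$ has nonempty interior, and $\lambda(\Gamma)$ generates a dense subgroup of $\fa$.
\end{corollary*}

\begin{proof}
Every proper closed subgroup of $\fa$ is contained in $\varphi^{-1}(\Z)$ for some nonzero $\varphi\in\fa^*$, so the second assertion follows from Proposition~\ref{s:key}. In particular $\ell_\Gamma$ spans $\fa$. It is a convex cone by Corollary~\ref{s:convex}, so its interior is nonempty.
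\end{proof}

\section{Non-Archimedean fields}\label{s:local}

In this section we prove Theorem~\ref{s:thmk}. Only point b.$\alpha$) requires a new argument.

\subsection{Notation}\label{s:localnot}

Let $\mathbf G$ be a connected reductive group over a non-Archimedean local field $k$, and $G=\mathbf G(k)$. Fix a maximal split torus, a system of positive roots and a uniformizer. Let $A^o$ be the group of $k$-points of the torus at which all characters take values in the powers of the uniformizer. It is a lattice in $\fa:=A^o\otimes\R$, and we write $\exp H\in A^o$ for the element corresponding to a lattice point $H$. A character $\chi$ defines the linear form $H\mapsto\log|\chi(\exp H)|$, still denoted by $\chi$. The positive roots define $\fa^+$, $\fa^{++}$ and $\imath$. A cone $\Omega\subset\fa^+$ is \emph{non-central} if some root does not vanish on it. It has \emph{rational support} if its lattice points span the same subspace as $\Omega$.

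We use two standard facts. First, every nonempty open subset of $G$ is Zariski-dense in $\mathbf G$. So \ref{s:zar} holds, with regular functions as polynomials. Second, by \cite{Ti1}, each fundamental weight has a positive multiple that is the highest weight of an irreducible $k$-representation whose highest weight space is a line. Add $k$-characters of $\mathbf G$ to this list, to get representations $(\rho_i,V_i)$ whose highest weights $\chi_1,\dots,\chi_r$ form a basis of $\fa^*$. The operator $\pi_i$ is again a limit of multiples of elements of $\rho_i(G)$, so irreducibility of $V_i$ and of its dual gives \eqref{e:span}.

Endow $V_i$ with the sup norm in a basis of weight vectors that contains a highest weight vector $e_i$. Let $e_i^*$ be the corresponding coordinate, $\pi_i=e_i\otimes e_i^*$ and $\Delta_i(g)=e_i^*(\rho_i(g)e_i)$. The Jordan projection is characterized by $\chi_i(\lambda(g))=\log\lambda_1(\rho_i(g))$. Define a continuous map $\mu':G\to\fa$ by
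\[\chi_i(\mu'(g))=\log\|\rho_i(g)\|.\]
Then \eqref{e:norm} and \eqref{e:gelfand} hold with $\mu'$ in place of $\mu$. As in \cite[2.3]{Be1}, a statement about $\mu$ presupposes a Cartan decomposition $G=K\exp(\fa^+\cap A^o)K$ with $K$ compact. Since $\mu'(\exp H)=H$ for lattice points $H\in\fa^+$, the difference $\mu-\mu'$ is then bounded.

Finally, $J:=\{g\in G\mid\|\rho_i(g)-1\|<1\text{ for all }i\}$ is an open subgroup that acts isometrically on each $V_i$.

\subsection{Proof of Theorem \ref{s:thmk}}

\emph{Point a).} Section~\ref{s:cone} applies unchanged to $\mu'$, once the operators are normalized by scalars of $k$. The sets $\mu(\Gamma)$ and $\mu'(\Gamma)$ have the same asymptotic cone.

\medskip
\emph{Point b.$\beta$).} Lemmas~\ref{s:pp} and~\ref{s:seq} hold over $k$ with the same proofs. We follow \ref{s:constr} with $\mu'$ in place of $\mu$, and make these changes.
\begin{itemize}
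\item The $\kappa_j$, $j\geq1$, are chosen in $J$, and $w\in G$ represents the longest element of the Weyl group. The functions that define $O$ are nonzero regular functions, so $O$ is open and dense in $J$.
\item The $Z_j$ are rational and the $H_j$ are lattice points. The factor $e^{-\chi_i(H_a)}$ is replaced by the inverse of the eigenvalue of $\rho_i(\exp H_a)$ on $e_i$.
\item As $\Omega$ is non-central, there is at least one root. We take for $\chi_1$ a multiple of a fundamental weight, so that $\chi_1>0$ on $\fa^{++}$.
\item The operator $\rho_i(w)\pi_i\rho_i(w)^{-1}$ is the coordinate projector onto the lowest weight line. Hence $\rho_i(\kappa_a)\pi_i\rho_i(\kappa_a)^{-1}=\xi_a\otimes\eta_a$ with $\|\xi_a\|=\|\eta_a\|=\eta_a(\xi_a)=1$. The ratio $|\eta_a(\xi_b)|/|\Delta_i(\kappa_a^{-1}\kappa_b)|$ depends only on $i$ and on the signs of $a$ and $b$, and we decrease the $\eps_j$ by a constant factor to absorb it.
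\end{itemize}
The estimate \eqref{e:word} and its three consequences then follow as before.

\medskip
\emph{Point b.$\alpha$).} Let $\psi$ be the sum of the simple roots. It is nonnegative on $\Omega$ and not identically zero there, so it is positive on the relative interior of $\Omega$. Since $\Omega$ has rational support, there are lattice points $H_j\in\Omega$ with $\psi(H_j)\geq j$ such that $\bigcup_j\R_+H_j$ is dense in $\Omega$. By Lemma~\ref{s:seq}, choose a Zariski-dense sequence $\gamma_j\in\exp(H_j)J$, and let $\Gamma$ be the semigroup it generates.

Divide $\rho_i(\gamma_j)$ by the eigenvalue of $\rho_i(\exp H_j)$ on $e_i$. The resulting matrix has integral entries, and its reduction modulo the maximal ideal fixes $e_i$. Any product of such matrices has the same two properties, so it has norm exactly $1$. Therefore
\[\mu'(\gamma_{j_1}\cdots\gamma_{j_m})=H_{j_1}+\dots+H_{j_m},\]
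and by \eqref{e:gelfand} the same formula holds for $\lambda$. Hence $\ell_\Gamma=\Omega$. For each $C$, only finitely many words satisfy $\psi\circ\mu'\leq C$, so $\Gamma$ is discrete. \qed

\end{document}
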